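\documentclass[12pt]{amsart}

\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hp}{\mathbb{H}^2}
\newcommand{\Sym}{\mathfrak{S}}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\title{An elementary proof of the covering estimate for moduli space in large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fletcher, Kahn and Markovic showed that, up to a factor exponential in $g$, it takes $g^{2g}$ Teichm\"uller balls of radius $r$ to cover the $\epsilon$-thick part of the moduli space of genus $g$. We give a short proof, valid for every $\epsilon>0$ and every $r>0$. The upper bound comes from rounding the shapes of the faces of a Delaunay triangulation. The lower bound comes from the pigeonhole principle, applied to an equicontinuous family of maps to one fixed surface. No estimate on the geometry of Teichm\"uller space is needed.
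\end{abstract}

\maketitle

\section{Introduction}

\subsection{The covering number}
One way to measure the size of a subset of a metric space is to fix a radius and count the balls of that radius required to cover it. We are concerned with the moduli space $\M_g$ of closed Riemann surfaces of genus $g\geq 2$, with the Teichm\"uller metric
\[
d_{\T}(X,Y)=\inf\left\{\tfrac12\log K : \text{there is a $K$-quasiconformal homeomorphism } X\to Y\right\}.
\]
Each surface carries its hyperbolic metric, and is called \emph{$\epsilon$-thick} if it has no closed geodesic shorter than $\epsilon$. On such a surface every open ball of radius at most $\epsilon/2$ is an embedded disc. The $\epsilon$-thick surfaces form a subset $\M_{g,\epsilon}\subset\M_g$.

\begin{definition}
The \emph{covering number} $\eta(\M_{g,\epsilon},r)$ is the smallest size of a family of open balls of radius $r$ in $\M_g$ whose union contains $\M_{g,\epsilon}$.
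\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{FKM}.

\begin{theorem}[Fletcher--Kahn--Markovic]\label{main}
For all $\epsilon>0$ and $r>0$ there are positive constants $c_1=c_1(\epsilon,r)$ and $c_2=c_2(\epsilon,r)$ such that
\[
(c_1g)^{2g}\leq \eta(\M_{g,\epsilon},r)\leq (c_2g)^{2g}
\]
whenever $g$ is sufficiently large.
\end{theorem}

\subsection{Covering by balls of a prescribed radius}
In \cite{FKM} each inequality is first proved for one special radius. Other radii are then reached through a separate theorem on covering numbers of balls in Teichm\"uller space, whose proof uses the Bers embedding, bounds on its distortion, and a discretization of the space of quadratic differentials. We avoid that theorem by working at the given radius from the start. Theorem \ref{main} is the conjunction of the following two statements, proved independently in Sections \ref{sec:upper} and \ref{sec:lower}.

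\begin{theorem}\label{upper}
For all $\epsilon,r>0$ there is $c_2>0$ such that $\eta(\M_{g,\epsilon},r)\leq(c_2g)^{2g}$ for every $g\geq2$.
\end{theorem}

For this we record the approximate shape of each face of a triangulation along with its combinatorics. There are $O(g)$ faces, so any fixed precision costs only an exponential factor.

\begin{theorem}\label{lower}
For all $\epsilon,r>0$ there is $c_1>0$ such that $\eta(\M_{g,\epsilon},r)\geq(c_1g)^{2g}$ for every $g\geq g_0$, where $g_0$ depends only on $\epsilon$.
\end{theorem}

As in \cite{FKM}, we show that a fixed surface $S$ has many covers $p:Y\to S$ of genus $g$, and that few of them lie near any one surface $X$. There, a quasiconformal map between two covers is straightened to an isometry, which requires its dilatation to be close to $1$. We instead compose a quasiconformal map $f:X\to Y$ with $p$. The maps $p\circ f:X\to S$ are equicontinuous under any bound on the dilatation, and two of them that are uniformly close come from the same cover for topological reasons.

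\begin{remark}
The base surface in \cite{FKM} is $\epsilon$-thick of genus $2$, and such a surface exists only when $\epsilon$ is not too large. To treat every $\epsilon$ we allow a base of higher genus, and to reach every large $g$ we allow branching over one point.
\end{remark}

\subsection{Earlier work}
The plan of using triangulations for one bound and covers for the other is that of \cite{FKM}, as is the idea of labeling a net. Lemma \ref{count} is a version of the count of triangulations by Kahn and Markovic \cite{KM}, and its proof follows their use of a spanning tree and $2g$ further edges. Bounding the number of homotopy classes of maps by their approximate values on a net is a standard device; see Gromov \cite{Gromov} and again \cite{KM}. Lemma \ref{cycles} is a counting form of a result of Gleason, which Husemoller \cite[Proposition 4]{Husemoller} used to construct branched covers; exact counts were given by Stanley \cite{Stanley}. It takes the place of the theorem of M\"uller and Puchta \cite{MP} on subgroup growth, which is used in \cite{FKM} and rests on character theory. Both lemmas are proved below.

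Later work offers other routes to such estimates. Vasudevan \cite{Vasudevan} approximates a thick surface to any fixed accuracy by a surface made of $O(g)$ equilateral triangles, and uses Hodge theory to bound the number of these surfaces in a Teichm\"uller ball. Wu \cite{Wu} uses curvature estimates to bound the volume of the thick part of a Weil--Petersson ball, and compares it with Mirzakhani's estimates for the volume of moduli space. These results contain much more than Theorem \ref{main} requires, and we do not use them.

\subsection{Standard facts}\label{facts}
Apart from covering space theory, the Riemann--Hurwitz formula and the Schwarz--Pick lemma, we use three classical facts.

\begin{enumerate}
\item\label{delaunay} \emph{The Delaunay tessellation} (see \cite{DeBlois}). Let $\widetilde V\subset\Hp$ be the preimage of a non-empty finite subset of a closed hyperbolic surface. There is a locally finite edge-to-edge tiling of $\Hp$ by compact convex polygons, invariant under the deck group and with vertex set $\widetilde V$, such that each polygon is inscribed in a circle with no point of $\widetilde V$ in its interior.
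\item\label{mori} \emph{Mori's inequality} \cite[Chapter III]{Ahlfors}. A $K$-quasiconformal homeomorphism $f$ of the unit disc onto itself with $f(0)=0$ satisfies $|f(z)|\leq16|z|^{1/K}$.
\item\label{residual} \emph{Residual finiteness} \cite{Hempel}. Given finitely many non-trivial elements of the fundamental group of a closed surface, some normal subgroup of finite index contains none of them.
\end{enumerate}

Both bounds also use the usual area estimate for nets. Let $X\in\M_{g,\epsilon}$ and $0<t\leq\epsilon$. A \emph{$t$-net} is a maximal set $V\subset X$ whose points are at mutual distance at least $t$. By maximality, every point of $X$ is at distance less than $t$ from $V$. The discs of radius $t/2$ about the points of $V$ are embedded and disjoint, each has area at least $\pi t^2/4$, and $X$ has area $4\pi(g-1)$. Hence
\begin{equation}\label{net}
|V|\leq 16g/t^2 .
\end{equation}

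\section{The upper bound}\label{sec:upper}

We cut each thick surface into $O(g)$ triangles drawn from a compact family, count the possible gluing patterns, and then divide the compact family into finitely many small pieces.

\subsection{Triangulations of thick surfaces}
By a \emph{triangulation} we mean a presentation of a closed oriented surface as a union of triangles with their sides glued in pairs; loops and multiple edges are allowed. Two triangulations are \emph{equivalent} if an orientation-preserving homeomorphism carries one to the other.

\begin{lemma}\label{triangulate}
Let $k=4+32/\epsilon^2$. Every $X\in\M_{g,\epsilon}$ has a geodesic triangulation with at most $kg$ faces, each of which lifts to a triangle that has sides of length at least $\epsilon$ and is inscribed in a circle of radius at most $\epsilon$.
\end{lemma}

\begin{proof}
Apply \ref{delaunay} to an $\epsilon$-net $V\subset X$. Since $X$ is $\epsilon$-thick, distinct points of $\widetilde V$ are at least $\epsilon$ apart. Every point of $\Hp$ is within $\epsilon$ of $\widetilde V$, so the circles in \ref{delaunay} have radius at most $\epsilon$. A deck transformation preserving a polygon or an edge has a fixed point and is trivial, so the tiling descends to $X$. Cut each polygon in $X$ into triangles by diagonals. By Euler's formula and \eqref{net}, the number of faces is $2|V|+4g-4\leq kg$.
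\end{proof}

\begin{lemma}\label{count}
Up to equivalence, there are at most $9\cdot12^F(4g)^{2g}$ triangulations of genus $g$ with $F$ faces.
\end{lemma}

\begin{proof}
Erase the $F-1$ edges crossed by a spanning tree of the dual graph. The faces merge into one polygon with $F+2$ sides, which the erased edges triangulate by diagonals. The remaining edges form a connected graph $G$ with $(F+2)/2$ edges, whose complement is a disc. Choose a spanning tree $T$ of $G$. By Euler's formula, exactly $2g$ edges of $G$ are not in $T$.

Walk once around the boundary of a thin neighborhood of $T$ in the positive direction. Write an opening parenthesis when passing along an edge of $T$ for the first time, a closing parenthesis when passing along it for the second time, and a star when crossing another edge of $G$. This gives a word of length $F+2$ in three letters, whose $4g$ stars are paired by the edges outside $T$. The parentheses determine $T$ as a plane tree, and the stars show where and in what order the other edges are attached. So the word and the pairing determine $G$ with the cyclic order of the edges at each vertex. This in turn determines the oriented surface containing $G$: thicken $G$ and attach a disc.

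There are at most $3^{F+2}$ words, and $(4g-1)(4g-3)\cdots1\leq(4g)^{2g}$ pairings. The number of ways to restore the diagonals is the Catalan number $\frac1{F+1}\binom{2F}{F}\leq4^F$. Multiplying gives the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}
We use the Klein model of $\Hp$, in which geodesics are straight and isometries are projective maps. Let $\mathcal P$ be the set of triples of points at mutual hyperbolic distance at least $\epsilon$ that lie, in counterclockwise order, on a circle about the origin of hyperbolic radius at most $\epsilon$. This set is compact. Three distinct points of a circle are never collinear, so we may regard its elements as non-degenerate triangles with numbered vertices. For $\Delta,\Delta'\in\mathcal P$, let $A_{\Delta,\Delta'}:\Delta\to\Delta'$ be the Euclidean affine map that matches the vertices in order. It preserves orientation.

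\begin{lemma}\label{affine}
The restriction of $A_{\Delta,\Delta'}$ to a side, written in hyperbolic arclength, depends only on the lengths of that side and its image. Moreover, $\mathcal P$ can be partitioned into finitely many classes, say $M=M(\epsilon,r)$, so that $A_{\Delta,\Delta'}$ has dilatation at most $e^r$ in the hyperbolic metric whenever $\Delta$ and $\Delta'$ are in the same class.
\end{lemma}

\begin{proof}
The endpoints of a side are equidistant from the origin, so by symmetry its Euclidean and hyperbolic midpoints agree. On a side, $A_{\Delta,\Delta'}$ is therefore the unique projective map that matches the two endpoints and the hyperbolic midpoint. This description is invariant under isometries, which proves the first claim.

The dilatation of $A_{\Delta,\Delta'}$ at the point with barycentric coordinates $\lambda$ is a continuous function of $(\Delta,\Delta',\lambda)$ on a compact set, and equals $1$ when $\Delta=\Delta'$. By uniform continuity, any finite partition of $\mathcal P$ into sets of small enough diameter has the required property.
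\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Triangulate each $X\in\M_{g,\epsilon}$ as in Lemma \ref{triangulate}, and identify each face with an element of $\mathcal P$ by an orientation-preserving isometry. Decorate the face by recording which corner is the first vertex and which of the $M$ classes it belongs to. By Lemma \ref{count}, the number of decorated triangulations that arise, up to equivalence, is at most
\[
\sum_{F\leq kg}9\cdot12^F(4g)^{2g}(3M)^F\leq18\,(36M)^{kg}(4g)^{2g}\leq(c_2g)^{2g},
\qquad c_2=12\,(36M)^{k/2}.
\]

Suppose that $X$ and $X'$ have equivalent decorated triangulations. By Lemma \ref{affine}, the affine maps between corresponding faces agree along the edges. They define a homeomorphism $X\to X'$ which on each face is a diffeomorphism up to the boundary, with dilatation at most $e^r$. It is therefore $e^r$-quasiconformal, and $d_{\T}(X,X')\leq r/2$. Hence one ball of radius $r$ for each decorated triangulation suffices to cover $\M_{g,\epsilon}$.
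\end{proof}

\section{The lower bound}\label{sec:lower}

The proof of Theorem \ref{lower} has three steps.

\begin{itemize}
\item We fix one $\epsilon$-thick surface $S$, of genus $h$, and construct $(g/3h)^{2g}$ branched covers of $S$ that are $\epsilon$-thick and have genus $g$.
\item We show that two uniformly close covering maps to $S$ define the same subgroup, up to conjugacy.
\item We deduce from equicontinuity that a ball of radius $r$ contains at most $D^g$ of our covers.
\end{itemize}

\subsection{Covers of a thick surface}
A closed hyperbolic surface has only finitely many closed geodesics shorter than $\epsilon$. By \ref{residual} it has a finite regular cover to which none of them lifts, and this cover is $\epsilon$-thick. So we may fix an $\epsilon$-thick closed surface $S$, of genus $h\geq2$, and a point $s\in S$. These choices depend only on $\epsilon$. Put $S^*=S\setminus\{s\}$. The group $\Gamma=\pi_1(S^*)$ is free on generators $\alpha_1,\beta_1,\ldots,\alpha_h,\beta_h$, where $\prod_i[\alpha_i,\beta_i]$ is a loop around $s$ and $[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$.

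From now on, a \emph{cover} is a topological branched covering $p:Y\to S$, with $Y$ closed and connected, that is unbranched over $S^*$. We write $[p]$ for the conjugacy class of the subgroup $p_*\pi_1(p^{-1}(S^*))$, whose index in $\Gamma$ is the degree of $p$. This class does not change when $p$ is precomposed with a homeomorphism.

Every homomorphism from $\Gamma$ to the symmetric group $\Sym_n$ with transitive image is the monodromy of a holomorphic cover $p$ of degree $n$: take the associated covering of $S^*$ and fill in the punctures. Here $[p]$ is the class of the point stabilizers, so two such homomorphisms give the same class only if they are conjugate in $\Sym_n$.

\begin{lemma}\label{thick}
If $p:Y\to S$ is a holomorphic cover, then $p$ is $1$-Lipschitz and $Y$ is $\epsilon$-thick.
\end{lemma}

\begin{proof}
The first claim is the Schwarz--Pick lemma. It implies that a loop in $Y$ of length less than $\epsilon$ is mapped into an open ball $U\subset S$ of radius $\epsilon/2$. Since $U$ is a disc containing at most one branch value, every component of $p^{-1}(U)$ is a disc. The loop is therefore contractible.
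\end{proof}

\begin{lemma}\label{cycles}
Let $n\geq2$ and let $\rho\in\Sym_n$ be even. There are at least $(n-2)!$ cycles $b$ of length $n$ for which $\rho b$ is also a cycle of length $n$.
\end{lemma}

\begin{proof}
Choose distinct values $b(1),\ldots,b(n-2)$ in turn. Consider two directed graphs on $\{1,\ldots,n\}$, one with the arrows $i\to b(i)$ chosen so far and the other with the arrows $i\to\rho(b(i))$. We keep both graphs disjoint unions of directed paths, counting isolated vertices as paths. At step $j$ there are $n-j+1$ unused values, and for each graph only one of them would close a cycle. So there are at least $n-j-1$ choices at step $j$, and at least $(n-2)!$ in all.

Each graph now consists of two paths. Complete $b$ by joining the two paths of the first graph into an $n$-cycle. Then $\rho b$ has at most two cycles, counting fixed points. It has the sign of an $n$-cycle, so it has exactly one.
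\end{proof}

\begin{lemma}\label{many}
For every $g\geq g_0(\epsilon)$ there is a family $\F_g$ of at least $(g/3h)^{2g}$ holomorphic covers $p:Y\to S$, all of the same degree and with $Y\in\M_{g,\epsilon}$, whose classes $[p]$ are distinct.
\end{lemma}

\begin{proof}
Write $g-1=n(h-1)+\ell$ with $0\leq\ell<h-1$, and take $g$ large enough that $n\geq2h$. Fix a cycle $\sigma\in\Sym_n$ of length $2\ell+1$, the identity if $\ell=0$. We construct solutions in $\Sym_n$ of
\begin{equation}\label{relation}
[a_1,b_1]\cdots[a_h,b_h]=\sigma .
\end{equation}
Choose $a_i,b_i$ arbitrarily for $i<h$. Then \eqref{relation} reads $[a_h,b_h]=\rho$ for an even permutation $\rho$, that is, $a_hb_ha_h^{-1}=\rho b_h$. All $n$-cycles are conjugate, so this can be solved for $a_h$ whenever $b_h$ is one of the cycles given by Lemma \ref{cycles}.

Sending $\alpha_i\mapsto a_i$ and $\beta_i\mapsto b_i$, we obtain at least $(n!)^{2h-2}(n-2)!$ homomorphisms $\Gamma\to\Sym_n$. They are transitive because $b_h$ is an $n$-cycle. By Riemann--Hurwitz, each of the corresponding holomorphic covers has
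\[
-\chi(Y)=n(2h-2)+2\ell=2g-2,
\]
so $Y\in\M_{g,\epsilon}$ by Lemma \ref{thick}. At most $n!$ homomorphisms give any one class. Let $\F_g$ contain one cover for each class that occurs. Since $n!\geq(n/e)^n$, $g/h\leq n\leq g$ and $2g-2h\leq n(2h-2)\leq2g$, we have
\[
|\F_g|\geq\frac{(n!)^{2h-2}}{n^2}\geq g^{-2h-2}\left(\frac{g}{eh}\right)^{2g}\geq\left(\frac{g}{3h}\right)^{2g}
\]
once $g$ is large in terms of $h$.
\end{proof}

\subsection{Number of covers in a ball}

\begin{lemma}\label{close}
Let $p,q:X\to S$ be covers of the same degree such that $d_S(p(x),q(x))<\epsilon/4$ for all $x\in X$. Then $[p]=[q]$.
\end{lemma}

\begin{proof}
Let $U$ be the open disc of radius $\epsilon/4$ about $s$, and let $X_0=p^{-1}(S\setminus U)$. A deformation retraction of $S^*$ onto $S\setminus U$ lifts to one of $p^{-1}(S^*)$ onto $X_0$. So $X_0$ is connected, and $H=p_*\pi_1(X_0)\subset\Gamma$ represents $[p]$.

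For $x\in X_0$, the shortest geodesic from $p(x)$ to $q(x)$ is unique, varies continuously with $x$, and is too short to reach $s$. Thus $p$ and $q$ restrict to homotopic maps $X_0\to S^*$. Consequently $H$ is conjugate to $q_*\pi_1(X_0)$, which is contained in $H'=q_*\pi_1(q^{-1}(S^*))$. As $H$ and $H'$ have the same finite index in $\Gamma$, this containment is an equality.
\end{proof}

\begin{lemma}\label{few}
There is $D=D(\epsilon,r)$ such that, for every ball $B\subset\M_g$ of radius $r$, at most $D^g$ of the covers $p:Y\to S$ in $\F_g$ have $Y\in B$.
\end{lemma}

\begin{proof}
We may assume that $B$ contains some $X\in\M_{g,\epsilon}$. Put $K=e^{4r}$. For each $p:Y\to S$ in $\F_g$ with $Y\in B$ we have $d_{\T}(X,Y)<2r$, so we can choose a $K$-quasiconformal homeomorphism $f:X\to Y$. Then $\hat p=p\circ f:X\to S$ is a cover with $[\hat p]=[p]$.

Given $x,y\in X$, lift $f$ to the unit disc so that the origin lies over $x$ and over $f(x)$ and is fixed by the lift. Applying \ref{mori} to a lift of $y$ nearest the origin, and using that $p$ is $1$-Lipschitz, we get
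\[
\tanh\frac{d_S(\hat p(x),\hat p(y))}{2}\leq16\left(\tanh\frac{d_X(x,y)}{2}\right)^{1/K}.
\]
So there is $t\in(0,\epsilon]$, depending only on $\epsilon$ and $r$, such that
\begin{equation}\label{equi}
d_X(x,y)<t\quad\Longrightarrow\quad d_S(\hat p(x),\hat p(y))<\epsilon/12 .
\end{equation}

Fix a $t$-net $V\subset X$, and a partition of $S$ into $m=m(\epsilon)$ pieces of diameter less than $\epsilon/12$. The cover $p$ determines a labeling of $V$, in which $v$ is labeled by the piece containing $\hat p(v)$. Suppose that $p$ and $q$ determine the same labeling. Any $x\in X$ is at distance less than $t$ from some $v\in V$, so by \eqref{equi}
\[
d_S(\hat p(x),\hat q(x))\leq d_S(\hat p(x),\hat p(v))+d_S(\hat p(v),\hat q(v))+d_S(\hat q(v),\hat q(x))<\epsilon/4 .
\]
Lemma \ref{close} gives $[p]=[\hat p]=[\hat q]=[q]$, and hence $p=q$. The number of covers is thus at most the number $m^{|V|}$ of labelings. By \eqref{net} we may take $D=m^{16/t^2}$.
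\end{proof}

\begin{remark}
Lemmas \ref{many} and \ref{few} both count covering maps. We therefore never need to decide whether different members of $\F_g$ have conformally equivalent domains.
\end{remark}

\subsection{Proof of Theorem \ref{lower}}
Let $g\geq g_0(\epsilon)$, and cover $\M_{g,\epsilon}$ by balls of radius $r$. The domain of every member of $\F_g$ lies in one of these balls. By Lemmas \ref{many} and \ref{few},
\[
\eta(\M_{g,\epsilon},r)\geq\frac{|\F_g|}{D^g}\geq(c_1g)^{2g},\qquad c_1=\frac1{3h\sqrt D}.
\]
This establishes Theorem \ref{lower}, and with it Theorem \ref{main}. \qed

\end{document}
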